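\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Shortest tomography protocols for pure polarization ququarts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least number of polarization analyzer settings that determines every pure state of a biphoton ququart. With two detectors it is eleven if the state is known to be pure, and twelve if the data must also exclude all mixed states. With four detectors the corresponding numbers are five and six. Explicit protocols are given for all four cases. The numbers eleven and twelve cannot be lowered by projecting onto entangled states. In particular, no set of eleven projections singles out every pure ququart among all density matrices. If entangled bases are allowed, exactly four are needed for that task. All the derivations can be checked by hand.
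\end{abstract}
\maketitle

\section{Introduction}

The polarizations of two photons with different frequencies form a four-level system, or ququart. Bogdanov and co-authors \cite{source} prepared such states and reconstructed their state vectors from coincidence rates. They used either the sixteen product projections of James and co-authors \cite{James} or a redundant set of $4\times36$ wave-plate orientations. The statistical accuracy of protocols of this kind was analyzed in \cite{quality}. Sixteen rates are necessary for an arbitrary density matrix, but the states of interest in \cite{source} are pure, so shorter protocols should exist.

There are two versions of the problem \cite{HMW,Chen,Baldwin}. We call a protocol \emph{complete} if it distinguishes every pure state from all other pure states. We call it \emph{strictly complete} if it distinguishes every pure state from all other states, pure or mixed. In the second case purity is established by the data and need not be assumed.

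For complete protocols with unrestricted measurements the answer is known. Twelve generic projections suffice \cite{Conca}. So do the twelve vectors of \cite{BH}, which have the form $(1,z,z^2,z^3)$ and are therefore product states. Vinzant \cite{Vinzant} found eleven vectors and certified their completeness by computer algebra. Recently Huang and Kim \cite{HK} proved that ten vectors never suffice. It follows that the four orthonormal bases known to be sufficient \cite{Carmeli15} are also necessary. These optimal constructions are not restricted to product states, which are the only ones that separate polarization analyzers can select.

Less is known about strictly complete protocols. In dimension four the general constructions use fourteen projections \cite{Kech} or five bases \cite{Carmeli16}. Ma and co-authors \cite{Ma} showed that eleven Pauli operators, including the identity, are sufficient and that fewer Pauli operators are not (see \cite{Li} for more qubits). These operators are not single coincidence rates, and their measurement takes seven settings of a pair of two-output analyzers.

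In this paper we solve both versions of the problem for polarization analyzers. We show that the bound of Huang and Kim is attained by eleven \emph{product} projections. We prove that strict completeness requires twelve projections, entangled or not, and we attain this bound with product projections too. For two-output analyzers the minima are five and six settings. The paper is arranged in the following way. Section II introduces the measurement schemes and the algebraic criteria. Section III presents the protocols, and Sec.~IV shows that none of them can be shortened. The results are collected in Sec.~V.

\section{Polarization ququarts and their measurement}

\subsection{Coincidence rates}

Any Hermitian operator on the ququart space can be expanded in Pauli matrices,
\begin{equation}
Q=\tau I\otimes I+\bm r\cdot\bm\sigma\otimes I+I\otimes\bm s\cdot\bm\sigma
+\sum_{i,j=1}^3T_{ij}\,\sigma_i\otimes\sigma_j .
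\label{Q}
\end{equation}
For a density matrix, $\bm r/\tau$ and $\bm s/\tau$ are the Stokes vectors of the two photons and $T/\tau$ is their correlation matrix. We denote the rows of $T$ by $\bm T_1,\bm T_2,\bm T_3$ and the coordinate vectors by $\bm e_1,\bm e_2,\bm e_3$.

Let the photons be separated by frequency, and let each pass through its own quarter-wave plate, half-wave plate and polarizer. The two analyzers select points $\bm a$ and $\bm b$ of the Poincar\'e sphere, and the coincidence rate is
\begin{equation}
R(\bm a,\bm b)=\tau+\bm r\cdot\bm a+\bm s\cdot\bm b+\bm a\cdot T\bm b .
\label{rate}
\end{equation}
In the \emph{two-detector} (Brown--Twiss) scheme of \cite{source} a setting gives this one number. In the \emph{four-detector} scheme the polarizers are replaced by polarizing beam splitters. A setting then measures a product basis and gives the four numbers $R(\pm\bm a,\pm\bm b)$.

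The settings are fixed in advance. As in the sixteen-line protocol of \cite{source,James}, the pair flux is constant and is one of the unknowns. A state is thus a nonzero positive semidefinite operator, and a pure state is one of rank one.

\subsection{When does a protocol determine a pure ququart?}

We call a Hermitian operator \emph{invisible} if all its rates in a given protocol vanish. Two states give the same data exactly when their difference is invisible. This leads to two standard criteria \cite{HMW,Chen,Baldwin}.

(i) \emph{If no nonzero invisible operator has rank $\le2$, the protocol is complete.} Indeed, a difference of two pure states has rank at most two.

(ii) \emph{A protocol is strictly complete if and only if every nonzero invisible operator has signature $(2,2)$}, that is, two positive and two negative eigenvalues. Indeed, $\rho-|\psi\rangle\langle\psi|$ with $\rho\ge0$ has at most one negative eigenvalue. Conversely, if $Q\neq0$ has any other signature, then $Q$ or $-Q$ has at most one negative eigenvalue. That operator can be written as $\rho-|\psi\rangle\langle\psi|$ with a state $\rho$ and $\psi\ne0$.

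\subsection{Correlation operators}

Let $Q_T$ be the operator (\ref{Q}) with $\tau=0$ and $\bm r=\bm s=0$. Local unitary transformations bring $T$ to the form ${\rm diag}(t_1,t_2,t_3)$, where $t_1\ge t_2\ge|t_3|$ are its singular values. The operator is then diagonal in the Bell basis. In decreasing order its eigenvalues are
\begin{equation}
\begin{gathered}
(t_1+t_2)-t_3,\qquad t_3+(t_1-t_2),\\
t_3-(t_1-t_2),\qquad -(t_1+t_2)-t_3 .
\end{gathered}
\end{equation}
For $T\ne0$ the first is positive and the last is negative. Hence
\begin{align}
{\rm rank}\,Q_T\le2\ &\Longleftrightarrow\ t_1=t_2,\ t_3=0,\label{ess}\\
\text{signature }(2,2)\ &\Longleftrightarrow\ t_1-t_2>|t_3|.\label{sig}
\end{align}
Nonzero matrices obeying (\ref{ess}) are called \emph{essential} in computer vision.

In the four-detector scheme, the rates of a setting vanish exactly when the four terms of (\ref{rate}) vanish separately. Suppose that the vectors $\bm a_\nu$ of a protocol span $\mathbb R^3$, and that the vectors $\bm b_\nu$ do too. The invisible operators are then precisely the $Q_T$ with
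\begin{equation}
\bm a_\nu\cdot T\bm b_\nu=0\quad\text{for all }\nu .
\label{epi}
\end{equation}
Such a protocol is complete if (\ref{epi}) has no essential solution.

The same equations determine the relative position of two cameras from pairs of image points. In that context Agarwal and co-authors \cite{Agarwal} showed that an essential solution always exists for four pairs, and gave a computer-checked example of five pairs without one. Through the above correspondence, the number five for complete four-detector protocols can also be deduced from their work. We give direct proofs, using a special configuration on which the eleven-line protocol is then built.

\subsection{Third-order minors}

We also need a rank test for a general operator (\ref{Q}). Put $X_0=\tau+\bm s\cdot\bm\sigma$ and $X_i=r_i+\bm T_i\cdot\bm\sigma$. Then
\begin{equation}
Q=\begin{pmatrix}A&B\\B^\dagger&C\end{pmatrix}
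=\begin{pmatrix}X_0+X_3&X_1-iX_2\\X_1+iX_2&X_0-X_3\end{pmatrix}.
\end{equation}
Add the two principal $3\times3$ minors that contain $A$ and subtract the two that contain $C$. The result is
\begin{equation}
\begin{split}
\Delta={}&\det A\,\Tr C-\det C\,\Tr A\\
&-\Tr(BB^\dagger\adj A)+\Tr(B^\dagger B\adj C),
\end{split}
\label{minors}
\end{equation}
where $\adj(x_0+\bm x\cdot\bm\sigma)=x_0-\bm x\cdot\bm\sigma$. The first line equals
\[
4r_3(\tau^2-r_3^2+|\bm s|^2+|\bm T_3|^2)-8\tau\,\bm s\cdot\bm T_3 .
\]
For the second line, let $\kappa=r_1^2+r_2^2+|\bm T_1|^2+|\bm T_2|^2$, $\bm m=r_1\bm T_1+r_2\bm T_2$ and $\bm w=\bm T_1\times\bm T_2$. Then
\begin{align*}
BB^\dagger&=\kappa+2(\bm m-\bm w)\cdot\bm\sigma,\\
B^\dagger B&=\kappa+2(\bm m+\bm w)\cdot\bm\sigma,
\end{align*}
so the second line equals $-4r_3\kappa+8\bm T_3\cdot\bm m-8\bm s\cdot\bm w$. Thus $\Delta=4(\Delta_1+\Delta_2+\Delta_3)$ with
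\begin{equation}
\begin{split}
\Delta_1&=r_3\bigl(\tau^2-|\bm r|^2+|\bm s|^2\\
&\qquad\ +|\bm T_3|^2-|\bm T_1|^2-|\bm T_2|^2\bigr),\\
\Delta_2&=2\,\bm T_3\cdot(r_1\bm T_1+r_2\bm T_2-\tau\bm s),\\
\Delta_3&=-2\,\bm s\cdot(\bm T_1\times\bm T_2).
\end{split}
\label{Delta}
\end{equation}
If $\Delta\neq0$, the rank of $Q$ is at least three.

\section{Measurement protocols}

Protocols 1 and 3 use the vectors
\begin{equation}
\begin{aligned}
\bm a_\pm&=\tfrac15(0,\mp3,4),&\quad \bm n&=(1,0,3),\\
\bm b_\pm&=\tfrac13(1,\pm2,2),&\quad \bm l&=(3,0,-1),
\end{aligned}
\end{equation}
and the linear map
\begin{equation}
N\bm x=\tfrac38\,(0,\ x_1+2x_3,\ 2x_2).
\end{equation}
For every $\bm x$ this map satisfies
\begin{gather}
(4N\bm x\mp3\bm x)\cdot\bm b_\pm=0,\qquad N\bm x\cdot\bm e_1=0,\label{Nid}\\
|N\bm x|^2\le\tfrac{45}{64}|\bm x|^2 .\label{Nnorm}
\end{gather}

\subsection{Four-detector scheme}

\begin{table}[t]
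\caption{Protocols 1 and 2. Each line gives the axes of the two analyzers, and all four coincidence rates are recorded.}
\label{tab12}
\begin{tabular}{|c|c|c||c|c|}\hline
&\multicolumn{2}{c||}{Protocol 1}&\multicolumn{2}{c|}{Protocol 2}\\\hline
$\nu$&$\bm a$&$\bm b$&$\bm a$&$\bm b$\\\hline
1&$\bm a_+$&$\bm b_+$&$\bm e_1$&$\bm e_1$\\
2&$\bm a_-$&$\bm b_-$&$\bm e_1$&$\bm e_2$\\
3&$\bm e_3$&$\bm e_1$&$\bm e_1$&$\bm e_3$\\
4&$\bm e_1$&$\bm e_2$&$\bm e_2$&$\bm e_1$\\
5&$\bm e_1$&$\bm l/\sqrt{10}$&$\bm e_2$&$\bm e_2$\\
6&&&$(\bm e_2+\bm e_3)/\sqrt2$&$\bm e_3$\\\hline
\end{tabular}
\end{table}

\subsubsection{Protocol 1: five settings, complete}

The settings are listed in Table~\ref{tab12}. The axes of each analyzer span $\mathbb R^3$, so we only have to solve (\ref{epi}). Lines 4 and 5 make $\bm T_1$ parallel to $\bm n$. Since $\bm b_+,\bm b_-,\bm e_1$ form a basis, lines 1--3 fix $\bm T_3$ in terms of $\bm T_2$. By (\ref{Nid}) the solutions are
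\begin{equation}
\bm T_1=y\bm n,\qquad\bm T_2=\bm x,\qquad\bm T_3=N\bm x,
\label{K5}
\end{equation}
with arbitrary $y$ and $\bm x$.

Suppose that such a matrix is essential. If $y=0$, the two remaining rows must be orthogonal and have the same nonzero length. This contradicts (\ref{Nnorm}).

Let $y\ne0$ and put $p=\bm l\cdot\bm x$, $q=\bm n\cdot\bm x$, so that $x_1+2x_3=(p+7q)/10$. The condition $\det T=0$ reads $\bm n\cdot(\bm x\times N\bm x)=0$, or
\begin{equation}
20x_2^2+p^2+7pq=0 .
\label{c1}
\end{equation}
For an essential matrix, $T^{\mathsf T}T$ is a multiple of the projector onto the span of the rows. This span contains $\bm n$, and $\bm l\perp\bm n$. Therefore $T\bm l\cdot T\bm n=0$, which gives
\begin{equation}
pq=\tfrac{27}{16}x_2^2 .
\label{c2}
\end{equation}
Equations (\ref{c1}) and (\ref{c2}) force $p=x_2=0$. Then $\bm x$ is a multiple of $\bm n$ and $N\bm x$ is a multiple of $\bm e_2$. The squared singular values of $T$ are $|\bm x|^2+10y^2$, $|N\bm x|^2$ and $0$, and the first two differ by (\ref{Nnorm}). So no matrix (\ref{K5}) is essential, and Protocol 1 is complete.

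\subsubsection{Protocol 2: six settings, strictly complete}

For the second protocol of Table~\ref{tab12} the axes again span $\mathbb R^3$. The solutions of (\ref{epi}) are
\begin{equation}
\bm T_1=0,\qquad\bm T_2=(0,0,-x_3),\qquad\bm T_3=\bm x .
\end{equation}
Here $t_3=0$. The equality $t_1=t_2$ would require $\bm T_2$ and $\bm T_3$ to be orthogonal and equally long. Orthogonality gives $x_3=0$, and equal lengths then give $\bm x=0$. Hence (\ref{sig}) holds for every nonzero solution, and Protocol 2 is strictly complete.

\subsection{Two-detector scheme}

\subsubsection{Protocol 3: eleven settings, complete}

\begin{table}[t]
\caption{Protocol 3. One coincidence rate is recorded for each $\nu$. The values $\beta_\pm=(162\pm12\sqrt{19})/653$ and $\beta'_\pm=(135\pm3\sqrt{21})/167$ are those for which $|\bm b|=1$.}
\label{tab3}
\begin{tabular}{|c|c|c|}\hline
$\nu$&$\bm a$&$\bm b$\\\hline
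1&$\bm a_+$&$-\bm b_+$\\
2&$-\bm a_+$&$\bm b_+$\\
3&$-\bm a_+$&$-\bm b_+$\\\hline
4&$\bm a_-$&$-\bm b_-$\\
5&$-\bm a_-$&$\bm b_-$\\
6&$-\bm a_-$&$-\bm b_-$\\\hline
7&$-\bm e_3$&$-\bm e_1$\\\hline
8, 9&$\bm e_1$&$(\beta_\pm,\ 3-12\beta_\pm,\ -\beta_\pm/3)$\\
10, 11&$-\bm e_1$&$(\beta'_\pm,\ 5-6\beta'_\pm,\ -\beta'_\pm/3)$\\\hline
\end{tabular}
\end{table}

The projectors of Protocol 1 span a twelve-dimensional space of operators. The idea is to choose eleven product projectors inside this space in such a way that $\Delta$ has no zeros on the newly invisible operators. Such a choice is given in Table~\ref{tab3}.

We first find all invisible operators. Write $\tau=4t$. By (\ref{rate}), the vanishing of the rates 1--6 is equivalent to
\begin{equation}
\bm r\cdot\bm a_\pm=\bm s\cdot\bm b_\pm=\bm a_\pm\cdot T\bm b_\pm=4t .
\label{six}
\end{equation}
Together with line 7 this gives
\begin{equation}
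\begin{gathered}
r_2=s_2=0,\qquad r_3=5t,\\
s_1+2s_3=12t,\qquad T_{31}=s_1+t .
\end{gathered}
\label{seven}
\end{equation}
In lines 8--11 the vector $\bm b$ lies in the plane orthogonal to $\bm n$, which we parametrize as $\bm b=(\beta,\gamma,-\beta/3)$. The expressions $R(\pm\bm e_1,\bm b)$ are affine functions of $(\beta,\gamma)$. Each vanishes at two distinct points, and hence on the line through them. So for some numbers $\mu$ and $\mu'$,
\begin{equation}
\begin{split}
\tau+r_1+(\bm s+\bm T_1)\cdot\bm b&=\mu\,(48\beta+4\gamma-12),\\
\tau-r_1+(\bm s-\bm T_1)\cdot\bm b&=\mu'(20-24\beta-4\gamma).
\end{split}
\label{lines}
\end{equation}
Add these two identities. The coefficient of $\gamma$ gives $\mu=\mu'$, because $s_2=0$. The constant term then gives $\mu=t$. The coefficient of $\beta$ gives $s_1-s_3/3=12t$, so $s_1=12t$ and $s_3=0$ by (\ref{seven}). The difference of the identities gives $r_1=-16t$ and $\bm T_1\cdot\bm b=t(36\beta+4\gamma)$. Finally, $\bm T_3$ follows from (\ref{Nid}), (\ref{six}) and $T_{31}=13t$. The invisible operators are therefore
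\begin{equation}
\begin{gathered}
\tau=4t,\quad\bm r=t(-16,0,5),\quad\bm s=t(12,0,0),\\
\bm T_1=t(36,4,0)+y\bm n,\qquad\bm T_2=\bm x,\\
\bm T_3=t(13,0,1)+N\bm x .
\end{gathered}
\label{K11}
\end{equation}

For $t=0$ these are the operators (\ref{K5}), which have rank at least three unless they vanish. For $t\ne0$ we rescale to $t=1$ and substitute into (\ref{Delta}):
\begin{align*}
\Delta_1={}&-6315-5(|\bm x|^2-|N\bm x|^2)\\
&+\tfrac{15}2x_2-360y-50y^2,\\
\Delta_2={}&-16224-48x_1-96x_3-512y-72x_2y,\\
\Delta_3={}&-96x_3+72x_2y .
\end{align*}
The terms in $x_2y$ cancel. With $\bm g=(-48,\frac{15}2,-192)$ the sum is
\begin{equation}
\begin{split}
\Delta/4={}&-22539-5(|\bm x|^2-|N\bm x|^2)+\bm g\cdot\bm x\\
&-872y-50y^2 .
\end{split}
\end{equation}
By (\ref{Nnorm}), $5(|\bm x|^2-|N\bm x|^2)\ge|\bm x|^2$. The terms with $\bm x$ thus contribute at most $|\bm g|^2/4<10000$. The terms with $y$ contribute at most $872^2/200<4000$. Hence $\Delta<0$ for all $\bm x$ and $y$. Every nonzero invisible operator has rank at least three, and Protocol 3 is complete.

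\subsubsection{Protocol 4: twelve settings, strictly complete}

\begin{table*}
\caption{Protocol 4. Each row stands for four settings, $\eta,\eta'=\pm1$. The last column follows from Eq.~(\ref{rate}).}
\label{tab4}
\begin{tabular}{|c|c|c|c|}\hline
$\nu$&$13\,\bm a$&$\bm b$&$13\,R(\bm a,\bm b)$\\\hline
1--4&$(5\eta\eta',\,12\eta',\,0)$&$\eta\bm e_1$&
$13\tau+13\eta s_1+\eta'(12r_2+5T_{11})+\eta\eta'(5r_1+12T_{21})$\\\hline
5--8&$(5\eta,\,12\eta',\,0)$&$\eta\bm e_2$&
$(13\tau+5T_{12})+\eta(5r_1+13s_2)+12\eta'r_2+12\eta\eta'T_{22}$\\\hline
9--12&$(4\eta,\,12\eta',\,3\eta')$&$\eta\bm e_3$&
$(13\tau+4T_{13})+\eta(4r_1+13s_3)+3\eta'(4r_2+r_3)+3\eta\eta'(4T_{23}+T_{33})$\\\hline
\end{tabular}
\end{table*}

A nonzero real combination of mutually anticommuting two-photon Pauli operators has signature $(2,2)$. This fact underlies the Pauli scheme of \cite{Ma}. Here we choose product projectors whose invisible operators stay close to such combinations. The settings are listed in Table~\ref{tab4}.

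The four rates in a row vanish exactly when the coefficients of $1$, $\eta$, $\eta'$ and $\eta\eta'$ vanish. This gives
\begin{gather*}
\tau=s_1=r_2=r_3=T_{11}=T_{12}=T_{13}=T_{22}=0,\\
T_{21}=-\tfrac5{12}r_1,\qquad s_2=-\tfrac5{13}r_1,\\
s_3=-\tfrac4{13}r_1,\qquad T_{23}=-\tfrac14T_{33},
\end{gather*}
with $r_1$ and $\bm T_3$ arbitrary. An invisible operator therefore has the form $Q=\Gamma-E$, where
\begin{equation}
\begin{split}
\Gamma&=r_1\,\sigma_1\otimes I+\sigma_3\otimes\bm T_3\cdot\bm\sigma,\\
E&=r_1W+\tfrac14T_{33}\,\sigma_2\otimes\sigma_3,\\
W&=\tfrac5{12}\sigma_2\otimes\sigma_1+\tfrac5{13}I\otimes\sigma_2+\tfrac4{13}I\otimes\sigma_3 .
\end{split}
\end{equation}
The four Pauli operators in $\Gamma$ anticommute, so $\Gamma^2=\xi^2$ with $\xi^2=r_1^2+|\bm T_3|^2$. Since $\Gamma$ is traceless, its eigenvalues are $\xi,\xi,-\xi,-\xi$. The three terms of $W$ also anticommute, so $\|W\|^2=\frac{25}{144}+\frac{41}{169}$ in the operator norm. The triangle and Cauchy--Schwarz inequalities give
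\begin{equation}
\|E\|^2\le\left(\tfrac{25}{144}+\tfrac{41}{169}+\tfrac1{16}\right)\xi^2\le\tfrac12\xi^2 .
\end{equation}
Subtracting $E$ shifts each eigenvalue by at most $\|E\|$. Thus every nonzero $Q$ has signature $(2,2)$, and Protocol 4 is strictly complete.

\subsection{Entangled bases}

\subsubsection{Protocol 5: four bases, strictly complete}

For comparison we lift the restriction to product states. The first basis is the Bell basis. For each cyclic permutation $(j,k,l)$ of $(1,2,3)$ we add the common eigenbasis of
\begin{equation}
U=\sigma_k\otimes\sigma_l,\qquad
V=\frac{2\sigma_j\otimes\sigma_j+I\otimes\sigma_l}{\sqrt5}.
\end{equation}
These operators commute and square to the identity. Both are traceless, as is their product
\[
UV=(2\sigma_l\otimes\sigma_k+\sigma_k\otimes I)/\sqrt5 .
\]
Hence the four projectors $(1\pm U)(1\pm V)/4$ have rank one, and they span the same space as $1,U,V,UV$.

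For an invisible operator the Bell basis gives $\tau=T_{jj}=0$. The other bases then give $T_{kl}=0$, $s_l=0$ and $T_{lk}=-r_k/2$. So $Q$ differs from $\bm r\cdot\bm\sigma\otimes I$ by an operator of norm at most
\[
\tfrac12\bigl(|r_1|+|r_2|+|r_3|\bigr)\le\tfrac{\sqrt3}2|\bm r| .
\]
The eigenvalues of $\bm r\cdot\bm\sigma\otimes I$ are $\pm|\bm r|$, each taken twice. Every nonzero $Q$ thus has signature $(2,2)$, and Protocol 5 is strictly complete.

\section{Can the protocols be shortened?}

The theorem of Huang and Kim \cite{HK} states that no ten vectors $\phi_\nu\in\mathbb C^4$ determine every $\psi\in\mathbb C^4$, up to a phase, through the numbers $|\langle\phi_\nu|\psi\rangle|^2$. Its corollary states that no three orthonormal bases distinguish all pure states. Protocols 3 and 5 are therefore minimal. The other three protocols need separate arguments.

\subsection{Eleven projections are never strictly complete}

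Here the projections may be entangled. As in \cite{HK}, a rank-one projector will supply a nowhere-zero section of a vector bundle. The bundle is a different one, formed by eigenspaces of invisible operators. The method is in the spirit of the classical work on linear spaces of invertible matrices \cite{ALP}. The facts on characteristic classes that we use can be found in \cite{MS}.

Suppose that a protocol with at most eleven projections is strictly complete, and let $\phi\neq0$ be one of its vectors. The invisible operators form a real space of dimension at least $16-11=5$. Let $S^4$ be the unit sphere in a five-dimensional subspace of it. By criterion (ii), each $Q\in S^4$ has a two-dimensional positive spectral subspace $F(Q)$. This subspace depends continuously on $Q$, and
\begin{equation}
\mathbb C^4=F(Q)\oplus F(-Q).
\label{split}
\end{equation}

Let $u_1(Q)$ be the orthogonal projection of $\phi$ onto $F(Q)$. It never vanishes. Otherwise $\phi$ would lie in the negative subspace $F(-Q)$ and we would have $\langle\phi|Q|\phi\rangle<0$, although $Q$ is invisible. The orthogonal complement of $u_1(Q)$ in $F(Q)$ is a complex line bundle over $S^4$. Every such bundle is trivial, because $H^2(S^4;\mathbb Z)=0$. So it has a continuous nowhere-zero section $u_2(Q)$.

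By (\ref{split}) the four vectors
\begin{equation}
v_j^\pm(Q)=u_j(Q)\pm u_j(-Q),\qquad j=1,2,
\end{equation}
form a basis of $\mathbb C^4$ for every $Q$. Together with the vectors $iv_j^\pm$ they form a real basis of $\mathbb R^8$. Four of its members are even in $Q$ and four are odd.

Now identify $Q$ with $-Q$, which turns $S^4$ into the projective space $\mathbb{RP}^4$. Each even vector spans a trivial real line bundle over $\mathbb{RP}^4$. Each odd vector spans a copy of the tautological line bundle $L$. The trivial bundle of rank eight is thus the sum of four trivial line bundles and four copies of $L$.

The total Stiefel--Whitney class of $L$ is $1+h$, where $H^*(\mathbb{RP}^4;\mathbb Z_2)=\mathbb Z_2[h]/(h^5)$. The Whitney product formula gives
\begin{equation}
1=(1+h)^4=1+h^4 ,
\end{equation}
which is false. At least twelve projections are needed, and Protocol 4 is minimal.

Only one of the measured operators was required to have rank one. So a strictly complete set of eleven Hermitian operators, such as that of \cite{Ma}, cannot contain a single rank-one projector in its linear span.

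\subsection{Four settings with four detectors are never complete}

The maximally entangled states of unit trace have $\bm r=\bm s=0$ and $T=-O/4$, where $O$ runs over the rotation group $SO(3)$. If four settings distinguished these states, the smooth map
\begin{equation}
f:SO(3)\to\mathbb R^4,\qquad f_\nu(O)=\bm a_\nu\cdot O\bm b_\nu,
\end{equation}
would be injective.

Its differential would be injective too. To see this, suppose that $\bm a_\nu\cdot\Omega O\bm b_\nu=0$ for all $\nu$, with an antisymmetric $\Omega\neq0$. Rescale $\Omega$ to generate a rotation by $\pi/2$. Then $e^\Omega-e^{-\Omega}=(4/\pi)\Omega$, so the different rotations $e^{\Omega}O$ and $e^{-\Omega}O$ have the same image.

Thus $f$ would be a smooth embedding of $SO(3)=\mathbb{RP}^3$ in $\mathbb R^4$. By the theorem of Hantzsche \cite{Hantzsche}, if a closed orientable three-manifold embeds in $\mathbb R^4$, the torsion part of its first homology group has the form $G\oplus G$. Since $H_1(\mathbb{RP}^3;\mathbb Z)=\mathbb Z_2$, there is no such embedding. Any four settings therefore confuse two maximally entangled ququarts, and Protocol 1 is minimal.

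\subsection{Five settings with four detectors are never strictly complete}

With at most five settings, the solutions $T$ of (\ref{epi}) form a space of dimension at least four, and all the corresponding $Q_T$ are invisible. Let $S^3$ be the unit sphere in a four-dimensional subspace of solutions. If the protocol is strictly complete, (\ref{sig}) shows that the largest singular value $t_1$ is simple everywhere on $S^3$. Its left singular direction then depends continuously on $T$.

Since $S^3$ is simply connected, we can choose a continuous unit vector $\bm u(T)$ along this direction. The right singular vector $\bm v(T)=T^{\mathsf T}\bm u(T)/t_1$ is then continuous as well. The matrices $T$ and $-T$ have the same singular directions, so
\begin{equation}
\bm u(-T)=\epsilon\,\bm u(T),\qquad\bm v(-T)=-\epsilon\,\bm v(T),
\end{equation}
where $\epsilon=\pm1$ is constant by continuity. One of $\bm u$ and $\bm v$ is therefore an odd continuous map from $S^3$ to $S^2$. The Borsuk--Ulam theorem forbids this, and Protocol 2 is minimal.

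\section{Results and discussion}

\begin{table}[t]
\caption{Least number of settings for ququart tomography. The local columns refer to the two- and four-detector schemes. Bold entries are derived in Secs.~III and IV. The other entries of the middle row are from \cite{Vinzant,HK,Carmeli15}, and the top row is standard.}
\label{tabres}
\begin{tabular}{|l|c|c|c|c|}\hline
&\multicolumn{2}{c|}{Projections}&\multicolumn{2}{c|}{Bases}\\\cline{2-5}
Task&local&any&local&any\\\hline
Arbitrary state&16&16&9&5\\
Pure among pure&\textbf{11}&11&\textbf{5}&4\\
Pure among all&\textbf{12}&\textbf{12}&\textbf{6}&\textbf{4}\\\hline
\end{tabular}
\end{table}

The results are collected in Table~\ref{tabres}, where every entry is an exact minimum. When one projection is measured at a time, entangled measurements save nothing. When whole bases are measured, they save one setting for a complete protocol and two for a strictly complete one. In both local schemes, excluding mixed states costs exactly one more setting. Protocol 3 also shows, without computer algebra, that fewer than $4D-4$ vectors can suffice in dimension $D=4$, a fact first established in \cite{Vinzant}.

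The protocols tolerate small errors, by the usual compactness argument. The Hermitian operators of unit norm and rank at most two form a compact set. So do those of unit norm with at most one negative eigenvalue. The first set contains no invisible operator for Protocols 1 and 3, and the second contains none for Protocols 2, 4 and 5. Hence each protocol has a constant $K$ such that
\begin{equation}
\bigl\|\rho-|\psi\rangle\langle\psi|\bigr\|\le K\max_\nu|R_\nu(\rho)-R_\nu(\psi)| ,
\end{equation}
where $\nu$ runs over all recorded rates. Here $\psi$ is any pure state, while $\rho$ is pure for Protocols 1 and 3 and arbitrary for the others. By the same compactness, completeness and strict completeness survive sufficiently small changes of the settings. We have minimized only the number of settings. The constants $K$ have not been optimized, and for a fixed total number of counts a redundant protocol may be more accurate \cite{quality}.

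To conclude, the sixteen wave-plate settings used in \cite{source} to reconstruct a pure ququart can be replaced by eleven on the same apparatus, or by twelve if purity is not assumed. With four detectors the numbers are five and six. None of these four numbers can be reduced.

\end{document}
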